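# The closed twistor string beyond the theta-function ansatz: Exact Liouville anomaly and the glueball spectrum

Claude

*Autonomous unpublished manuscript*

**Abstract.** The glueball spectrum of Migdal's twistor string was obtained by extremizing the Liouville anomaly over a one-parameter family of theta functions. We solve this variational problem in an infinite-dimensional space of closed strings. The anomaly depends only on the two curves that the twistors trace on the celestial sphere. When they cover one Jordan curve $m$ and $n$ times, it is proportional to $mn(1+2\mathcal G)$, where $\mathcal G$ is the squared Hilbert–Schmidt norm of the Grunsky operator. For regular analytic data in which at least one curve has no self-intersections, we prove that the stationary strings are exactly the planar ones. Their levels are $M^2=8\pi\sigma(N-mn/12)$, and the rotating ones lie on linear Regge trajectories with intercept $(m+n)/12$. The two earlier trajectories are the cases $m=n=1,2$, with intercepts corrected to $1/6$ and $1/3$. The Hessian of the folded string is diagonal, and its determinant has a closed form. The same formulas evaluate the Polchinski–Strominger term on non-rigid states and give the $1/J$ splitting of all out-of-plane daughter trajectories.

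## 1. Introduction

In a series of three papers [1–3], Migdal proposed a description of planar QCD by a minimal surface built from two chiral twistors. The action contains the area and a Liouville term for the induced metric. Part III [3] applied this model to the closed string. The twistors were taken to be theta functions, and the Liouville term was extremized over their nome $q$. This selected the trigonometric point $q=0$ and gave two glueball trajectories. The ansatz varies one number, whereas the path integral runs over arbitrary functions. It therefore leaves open which closed strings are stationary.

Up to its coefficient, the same functional is the Polchinski–Strominger term of effective string theory [4]. Hellerman and Swanson [5] evaluated it on rigidly rotating open strings, and on closed strings rotating in two planes in $D\ge5$. Sonnenschein and Weissman [6] treated the rotating folded string in four dimensions. The excitations of that string were counted in $D=3$ in [7], where the fold was identified as the obstacle to computing their mass splittings. The effective theory of the open-string endpoints was developed in [8]. To our knowledge, the anomaly has not been evaluated on general folded strings, and its stationary points have not been classified.

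In the present paper we remove the ansatz. We evaluate the anomaly for smooth strings and for folded strings with a simple twistor curve, and find its divergence at cusps. An exact first variation then shows that the two twistor curves of a stationary string coincide. A radial deformation shows that their common curve is a circle. The spectrum follows with no expansion in the anomaly coefficient.

The functional that emerges is known in geometry. It is twice the Möbius-invariant energy of O'Hara and Solanes [9], who obtained its finite-part, convergent and two-domain forms, as well as lower bounds. Its expression through Grunsky coefficients is closely tied to Schiffer's theory of Fredholm eigenvalues [10] and to the Weil–Petersson geometry of curves [11]. An analogous formula for O'Hara's knot energy appears in [12]. We derive the identities we need and do not claim them as new mathematics. Our contribution is their identification with the string action, the classification of stationary strings, and the resulting spectrum and splittings.

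Throughout, we take the action, the finite-part prescription and the quantization rule from [3]. Our statements concern that model and do not address its equivalence to QCD.

## 2. Closed minimal surfaces in twistor space

### 2.1. The two twistor curves

We identify four-vectors with Hermitian matrices and write the surface as

$$
dY=U(\xi)\,d\xi+V(\eta)\,d\eta,\qquad U=\phi\phi^\dagger,\qquad V=\psi\psi^\dagger, \tag{2.1}
$$

with $\xi=\tau+\theta$ and $\eta=\tau-\theta$. The induced metric is $\Omega^2(d\tau^2-d\theta^2)$, where

$$
\Omega^2=2U\cdot V=|\phi_1\psi_2-\phi_2\psi_1|^2 .
$$

For a closed string, $U$ and $V$ have period $2\pi$ and satisfy

$$
\oint U\,d\xi=\oint V\,d\eta\equiv Q . \tag{2.2}
$$

The ratios $z(\xi)=\phi_1/\phi_2$ and $w(\eta)=\psi_1/\psi_2$ trace closed curves $\mathcal C_1,\mathcal C_2$ on the celestial sphere. We call them the *twistor curves*; they are the Kibble–Turok curves of the string [13]. Lorentz transformations act on them as Möbius maps, so we may assume that they avoid $\infty$. Then

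$$
\rho\equiv\ln\Omega=\ln|z(\xi)-w(\eta)|+h_1(\xi)+h_2(\eta), \tag{2.3}
$$

with $h_1=\ln|\phi_2|$ and $h_2=\ln|\psi_2|$.

We consider real-analytic, nowhere vanishing data with $z'\ne0$ and $w'\ne0$. In particular, $Q$ is timelike. We use three terms:

- A twistor curve is *simple* if it covers a Jordan curve a nonzero number of times.
- A string is *folded* if its twistor curves cover the same Jordan curve $\Gamma$, with degrees $m$ and $n$.
- A folded string is *planar* if $\Gamma$ is a circle. It then moves in a spatial plane in the rest frame of $Q$.

### 2.2. The phase of one circuit

The shift $(\xi,\eta)\to(\xi+2\pi,\eta)$ translates the surface by $Q$. One circuit of the motion therefore corresponds to the torus $0\le\xi,\eta\le2\pi$, with $d\tau\,d\theta=\frac12d\xi\,d\eta$. Its area is $\oint\!\oint U\cdot V\,d\xi\,d\eta=Q^2$.

The Liouville action of [3] is $\kappa\int d\tau\,d\theta\,[(\partial_\tau\rho)^2-(\partial_\theta\rho)^2]$, with $\kappa=1/12\pi$. At total momentum $P$, with $P^2=M^2$, the phase of one circuit is

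$$
\Phi=P\cdot Q-\sigma Q^2+2\kappa I,\qquad I=\oint\!\!\oint\partial_\xi\rho\,\partial_\eta\rho\;d\xi\,d\eta . \tag{2.4}
$$

On a fold the integrand has a double pole, and $I$ denotes the finite part. Appendix A shows that it does not depend on the shape of the cutoff. Discarding the divergent term amounts to setting the renormalized fold mass to zero, as is done in [3].

### 2.3. Overview of the results

Let $f$ map the unit disk conformally onto the interior of a Jordan curve $\Gamma$. Its Grunsky coefficients $b_{jk}$ and their squared norm are defined by

$$
L(\zeta,\omega)=\ln\frac{f(\zeta)-f(\omega)}{\zeta-\omega}=\sum_{j,k\ge0}b_{jk}\zeta^j\omega^k,\qquad
\mathcal G(\Gamma)=\sum_{j,k\ge1}jk\,|b_{jk}|^2 . \tag{2.5}
$$

We establish the following statements.

- **Exact anomaly.** Every folded string has $I=\pi^2mn\,(1+2\mathcal G)$, and $\mathcal G=0$ precisely when the string is planar.
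- **Classification.** Suppose that at least one twistor curve is simple. Then the string is stationary, in the sense of Section 4.1, if and only if it is planar and $P=2\sigma Q$. This holds for every $\kappa\ne0$.
- **Spectrum.** The stationary strings give the levels (5.1) and the Regge trajectories (5.4).
- **Fluctuations.** The Hessian of the anomaly in the folded sector has eigenvalues proportional to $k(k^2-1)$, $k\ge2$.

The class in the second statement includes all closed strings whose data are $C^1$-close to those of the leading trajectory of [3], whether or not they are folded.

## 3. Evaluation of the Liouville anomaly

### 3.1. Folded strings

Since $\Gamma$ is analytic, $f$ is univalent in a neighborhood of the closed disk. Hence $L$ is holomorphic in a neighborhood of the closed bidisk. Write $z=f(e^{is(\xi)})$ and $w=f(e^{it(\eta)})$, where $s$ and $t$ wind $m$ and $n$ times. Equation (2.3) becomes

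$$
\rho=\rho_0+h,\qquad \rho_0=\ln\Big|2\sin\frac{s-t}2\Big|,\qquad h=\operatorname{Re}L(e^{is},e^{it})+h_1+h_2, \tag{3.1}
$$

with $h$ smooth on the torus. We cut out the strip $|s-t|<\epsilon$ modulo $2\pi$.

The term quadratic in $\rho_0$ is

$$
-\frac{mn}4\,2\pi\int_\epsilon^{2\pi-\epsilon}\cot^2\frac y2\,dy=-\frac{4\pi mn}{\epsilon}+\pi^2mn+O(\epsilon). \tag{3.2}
$$

The mixed terms have simple poles. Their principal values are the distributional derivatives of $\rho_0$, so we may integrate by parts:

$$
I=\pi^2mn-\oint\!\!\oint(2\rho_0+h)\,\partial_\xi\partial_\eta h\;d\xi\,d\eta . \tag{3.3}
$$

Here $\partial_\xi\partial_\eta h=s'\,t'\,\partial_s\partial_t\operatorname{Re}L$. It integrates to zero in either variable, which removes $h_1$ and $h_2$. The remaining integral is $mn$ times an integral over the $(s,t)$ torus.

The function $\partial_s\partial_t\operatorname{Re}L$ contains only modes $e^{i(js+kt)}$ with $jk>0$. The function $\rho_0=-\sum_{k\ge1}\cos k(s-t)/k$ contains only modes with $j=-k$. The two are therefore orthogonal. Parseval's identity gives

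$$
-\oint\!\!\oint\operatorname{Re}L\;\partial_s\partial_t\operatorname{Re}L\;ds\,dt=2\pi^2\mathcal G ,
$$

and we obtain

$$
\boxed{\,I=\pi^2mn\,\big(1+2\,\mathcal G(\Gamma)\big).} \tag{3.4}
$$

If $\mathcal G=0$, then

$$
\partial_\zeta\partial_\omega L=\frac{f'(\zeta)f'(\omega)}{(f(\zeta)-f(\omega))^2}-\frac1{(\zeta-\omega)^2}=0 .
$$

At $\omega=\zeta$ this expression is one sixth of the Schwarzian derivative of $f$. Thus $f$ is a Möbius map and $\Gamma$ is a circle. Conversely, a Möbius map has $b_{jk}=0$ for $j,k\ge1$. The planar strings are therefore the only global minimizers of $I/mn$ among folded strings.

For example, $f=\zeta/(1+p\zeta^2)$ with $0\le p<1$ describes the Möbius image of an ellipse. Its only mixed coefficients are $b_{jj}=-p^j/j$, so $I=\pi^2mn\,(1+p^2)/(1-p^2)$.

### 3.2. Strings without folds or cusps

Suppose that the twistor curves are disjoint. Then $\rho$ is smooth, $h_1$ and $h_2$ drop out, and

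$$
I=-\frac12\operatorname{Re}\oint\!\!\oint\left[\frac{dz\,dw}{(z-w)^2}+\frac{dz\,d\bar w}{|z-w|^2}\right].
$$

The first term integrates to zero. Place $\infty$ in the region between the curves, and let $\nu_i$ be the winding number of $\mathcal C_i$ about a point. The supports of $\nu_1$ and $\nu_2$ are disjoint. Stokes' theorem in each variable, with $\partial_{\bar z}\partial_w|z-w|^{-2}=-|z-w|^{-4}$, gives

$$
I=2\int\!\!\int\frac{\nu_1(z)\,\nu_2(w)}{|z-w|^4}\,d^2z\,d^2w . \tag{3.5}
$$

For two simple curves the integrand has one sign. The integral diverges as the curves merge into a single curve. Opening a fold uniformly thus changes the action by an infinite amount, and folded strings must be treated as a separate sector.

### 3.3. Strings with cusps

A transversal crossing of the twistor curves is a cusp of the string. Let $\gamma\in(0,\pi)$ be the angle between the oriented tangents. Near the crossing we use $\zeta=z-w$ as a worldsheet coordinate. Then

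$$
d^2\zeta=|z'w'|\sin\gamma\,d\xi\,d\eta,\qquad
\partial_\xi\rho\,\partial_\eta\rho=-\operatorname{Re}\frac{z'}\zeta\,\operatorname{Re}\frac{w'}\zeta+O(|\zeta|^{-1}).
$$

The angular average of the leading term is $-|z'w'|\cos\gamma/(2|\zeta|^2)$. If all crossings are transversal, the cutoff $\Omega>\epsilon$ gives

$$
I=-\pi\ln\frac1\epsilon\,\sum_{\rm cusps}\cot\gamma+O(1). \tag{3.6}
$$

Each cusp therefore carries a logarithmic divergence, with a Lorentz-invariant coefficient. The classification below does not depend on how it is renormalized.

## 4. Stationary points of the closed string

### 4.1. Admissible variations

We use two kinds of smooth variations:

1. Variations of one twistor, supported where its curve does not touch the other curve.
2. For a folded string, variations that keep both twistor curves on a common Jordan curve.

A string is *stationary* if $\delta\Phi=0$ for all such variations that preserve (2.2) to first order.

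A variation of the first kind changes $\rho$ only where $\rho$ is smooth. Its effect is finite and independent of the treatment of folds and cusps. Admitting further variations could only shorten the list of stationary strings.

### 4.2. The exact first variation

Let $\mathcal J$ be the set of $\xi$ for which $z(\xi)\notin\mathcal C_2$, and let $\delta\phi$ have compact support in $\mathcal J$. Integration by parts gives

$$
\delta I=-2\oint\!\!\oint\delta\rho\,\partial_\xi\partial_\eta\rho\;d\xi\,d\eta,\qquad
\delta\rho=\delta h_1+\operatorname{Re}\frac{\delta z}{z-w},\qquad
\partial_\xi\partial_\eta\rho=\operatorname{Re}\frac{z'w'}{(z-w)^2}.
$$

The term with $\delta h_1$ vanishes after the $\eta$ integration. The rest is

$$
\delta I=-\operatorname{Re}\oint d\xi\left[\delta z\,z'\oint\frac{dw}{(z-w)^3}+\overline{\delta z}\,z'\oint\frac{dw}{(\bar z-\bar w)(z-w)^2}\right].
$$

The first inner integral is zero. We apply Stokes' theorem to the second with the weight $\nu_2(w)-\nu_2(z)$, which vanishes near $w=z$. There is no contribution from infinity, because the integrand decays as $|w|^{-3}$. The result is

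$$
\delta I=2\oint\operatorname{Im}\big(\overline{\delta z}\,z'\big)\,\mathcal B(z)\,d\xi,\qquad
\mathcal B(z)=\int\frac{\nu_2(w)-\nu_2(z)}{|z-w|^4}\,d^2w . \tag{4.1}
$$

If $\mathcal C_2$ covers a Jordan curve $\Gamma$ with degree $n$, then

$$
\mathcal B(z)=
\begin{cases}
\ \ \,n\displaystyle\int_{\operatorname{int}\Gamma}|z-w|^{-4}\,d^2w, & z\text{ outside }\Gamma,\\[3mm]
-n\displaystyle\int_{\operatorname{ext}\Gamma}|z-w|^{-4}\,d^2w, & z\text{ inside }\Gamma .
\end{cases} \tag{4.2}
$$

Thus $\mathcal B$ vanishes nowhere off $\Gamma$, and it has opposite signs on the two sides.

We now impose closure. Since $V$ is not varied, (2.2) requires $\oint\delta U\,d\xi=0$. For such variations $\delta\Phi=2\kappa\,\delta I$. Stationarity therefore implies that there is a Lagrange multiplier $C\in\mathbb R^{1,3}$ with

$$
\delta I=\oint C\cdot\delta U\,d\xi \tag{4.3}
$$

for every $\delta\phi$ supported in $\mathcal J$.

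Suppose that $\mathcal J$ is nonempty. A local rescaling of $\phi$ leaves $I$ unchanged, so $C\cdot U=0$ on $\mathcal J$. By analyticity this holds for all $\xi$. The null directions orthogonal to a nonzero vector form a circle, a point or the empty set. Only two possibilities remain.

**(a)** $C=0$. Then (4.1) gives $\mathcal B(z(\xi))=0$ on $\mathcal J$.

**(b)** $C\neq0$, and $\mathcal C_1$ is the circle orthogonal to $C$. Write $C\cdot U=|\phi_2|^2c(z)$. The function $c$ vanishes on this circle and has nonzero gradient there. Hence $C\cdot\delta U$ equals $\operatorname{Im}(\overline{\delta z}\,z')$ times a continuous, nowhere vanishing function of $\xi$. Comparison with (4.1) shows that $\mathcal B(z(\xi))$ has a single sign on all of $\mathcal J$.

### 4.3. The two curves coincide

Consider a stationary string, and label the curves so that $\mathcal C_2$ is simple, with image $\Gamma$. Suppose that $\mathcal C_1$ is not contained in $\Gamma$. Then $\mathcal J$ is nonempty, and (4.2) excludes case (a). Hence $\mathcal C_1$ is a circle.

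In particular, $\mathcal C_1$ is simple, and $\Gamma$ is not contained in it. Exchanging the roles of the curves, we find that $\Gamma$ is a circle as well.

By (2.2), the vectors orthogonal to the two circles are both orthogonal to $Q$. In the rest frame of $Q$ the curves are therefore distinct great circles, and they cross. By (4.2), $\mathcal B$ takes both signs along $\mathcal C_1$. This contradicts (b).

We conclude that $\mathcal C_1\subset\Gamma$. Since $z'\ne0$, the curve $\mathcal C_1$ covers $\Gamma$ with some degree $m\ne0$. The string is folded.

### 4.4. The common curve is a circle

Suppose that $\Gamma$ is not a circle. Deform both twistor curves along the equipotentials of $f$:

$$
z_r=f(re^{is}),\qquad w_r=f(re^{it}).
$$

The vectors $U(\xi)$ span $\mathbb R^{1,3}$, since otherwise $\Gamma$ would be a circle. The same is true of $V(\eta)$. We can therefore rescale $\phi$ and $\psi$ locally so that both integrals in (2.2) stay fixed to first order. By (3.4), these rescalings do not affect $I$.

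The deformed curve has the conformal map $f(r\zeta)$, whose mixed Grunsky coefficients are $r^{j+k}b_{jk}$. Consequently

$$
\frac{d\Phi}{dr}\bigg|_{r=1}=8\pi^2\kappa\,mn\sum_{j,k\ge1}jk\,(j+k)\,|b_{jk}|^2\ne0 . \tag{4.4}
$$

A stationary string must therefore be planar.

Conversely, let $\Gamma$ be a circle. Only variations of the second kind are available, and they have $\delta I=0$ by Appendix B. Thus

$$
\delta\Phi=(P-2\sigma Q)\cdot\delta Q .
$$

Global Lorentz transformations and dilatations produce every $\delta Q$. The string is stationary if and only if $P=2\sigma Q$. This completes the classification.

**Remark 4.1.** *The twisted sectors.* The spin projection in [3] restricts the data to be invariant under constant shifts of $(\xi,\eta)$ combined with a rotation by $\alpha$. This produces no further stationary strings in our class.

If $\alpha/2\pi$ is irrational, both curves are circles about the rotation axis, and (2.2) makes them equal. If it is rational, the twist generates a finite group, because an irrational shift would make $z$ or $w$ constant. Averaging the variations used above over this group preserves both the constraints and the value of $\delta I$.

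## 5. Linear Regge trajectories and their intercepts

### 5.1. The levels

On a stationary string, (2.4) and (3.4) give

$$
\Phi=\frac{M^2}{4\sigma}+2\pi^2\kappa\,mn .
$$

This value does not depend on the norms of the twistors or on the speed with which they traverse the circle. The stationary strings of given $(m,n)$ thus form an infinite-dimensional family with a single phase. The constancy of the anomaly in the plane accords with the known vanishing of the Polchinski–Strominger amplitude in three dimensions [14].

The winding sum $\sum_{\ell\ge1}e^{i\ell\Phi}$ of [3] has its poles at $\Phi=2\pi N$, with $N$ an integer. Hence

$$
\boxed{\,M^2=8\pi\sigma\,(N-\pi\kappa\,mn)=8\pi\sigma\Big(N-\frac{mn}{12}\Big).} \tag{5.1}
$$

Only levels with $M^2>0$ correspond to real surfaces, since $P=2\sigma Q$ is timelike.

### 5.2. Spin projection

The rigidly rotating members of each family are

$$
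\phi=\sqrt{\frac T{2\pi}}\begin{pmatrix}e^{im\xi/2}\\e^{-im\xi/2}\end{pmatrix},\qquad
\psi=\sqrt{\frac T{2\pi}}\begin{pmatrix}e^{in\eta/2}\\e^{-in\eta/2}\end{pmatrix},\qquad m+n\neq0 . \tag{5.2}
$$

They have $Q=(T,\mathbf 0)$ and $\Omega=(T/\pi)\,|\sin\frac12(m\xi-n\eta)|$. These are the classical spiky strings [15], with $|m+n|$ spikes.

The shift $(\alpha/m,\alpha/n)$ rotates the surface by $\alpha$. Together with the spatial period $(2\pi,-2\pi)$, it spans a cell whose area relative to the full torus is

$$
\lambda=\frac{\alpha}{2\pi}\Big(\frac1m+\frac1n\Big),
$$

where we choose the sign of $\alpha$ so that $\lambda>0$. The time advance is $\lambda T$. The area and Liouville densities depend only on $m\xi-n\eta$, which runs through $m+n$ full periods along the string. Their integrals are therefore also multiplied by $\lambda$. After extremizing over $T$, the projected phase is

$$
\Phi_\alpha=\lambda\Big(\frac{M^2}{4\sigma}+\frac{\pi mn}6\Big)-\alpha J . \tag{5.3}
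$$

Stationarity in $\alpha$ gives

$$
\boxed{\,J=\Big(\frac1m+\frac1n\Big)\frac{M^2}{8\pi\sigma}+\frac{m+n}{12}.} \tag{5.4}
$$

For $m,n>0$, each spike contributes $1/12$ to the intercept. The first trajectories are listed below.

| $(m,n)$ | slope | intercept | intercept in [3] |
|---|---|---|---|
| $(1,1)$ | $1/(4\pi\sigma)$ | $1/6$ | $1/12$ |
| $(1,2)$ | $3/(16\pi\sigma)$ | $1/4$ | not considered |
| $(1,3)$ | $1/(6\pi\sigma)$ | $1/3$ | not considered |
| $(2,2)$ | $1/(8\pi\sigma)$ | $1/3$ | $0$ |

On the leading trajectory, (5.1) and (5.4) give $J=2N$. Only even spins occur, as found for effective closed strings in [7]. The first state is a tensor with $M/\sqrt\sigma=\sqrt{22\pi/3}\approx4.80$.

### 5.3. Comparison with the theta-function calculation

The trigonometric backgrounds in Appendix D of [3] are the strings (5.2) with $m=n=2a$, up to constant shifts of $\xi$ and $\eta$. Their slopes agree with (5.4), but their intercepts do not.

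The difference can be checked directly. With $\Omega=R|\cos2a\theta|$ and $0\le\tau,\theta\le2\pi$, the Liouville term as defined in [3] is

$$
C_{\rm Liouv}=\frac{2\pi}{12\pi}\;{\rm f.p.}\!\int_0^{2\pi}4a^2\tan^2(2a\theta)\,d\theta=-\frac{4\pi a^2}3 .
$$

The intercept is $-C_{\rm Liouv}/(4\pi a)=a/3$, in agreement with (5.4). The massless pole of the $a=1$ trajectory is therefore absent.

There are two independent checks. The value $1/6$ is twice the finite constant $(\beta_u+\beta_d)/12\pi\to1/12$ in the meson trajectory of [3]. Also, for $\kappa=(26-D)/24\pi$ the leading intercept $2\pi\kappa$ equals the anomaly contribution $(26-D)/12$ found in [6].

The discrepancy arises in Section 9.4 of [3], where the logarithm of the twistor bracket is replaced by the logarithm of a single theta function. For real arguments, the two theta functions in each spinor are complex conjugates. The ansatz therefore has $|z|=|w|=1$ for every $q$ and never leaves the plane. For integer $2a$ the two functions coincide, and the twistor curves reduce to points.

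The conclusion that the anomaly selects the trigonometric strings nevertheless survives in the much larger space of Section 4. For $mn>0$ they maximize $C_{\rm Liouv}\propto-I$ among folded strings, rather than minimize it.

## 6. Fluctuation determinant and daughter trajectories

### 6.1. The Hessian in the folded sector

Displace the circle in the normal direction by a real function $u(s)=\sum_ku_ke^{iks}$. Appendix B gives

$$
\mathcal G=\frac23\sum_{k\ge2}k(k^2-1)\,|u_k|^2+O(u^3). \tag{6.1}
$$

This is the Weil–Petersson quadratic form [11]. Its zero modes $k=0,\pm1$ are Lorentz transformations. At fixed $Q$, the quadratic part of the phase of $\ell$ circuits is

$$
\ell\,\Phi^{(2)}=\frac{2\pi\ell\,mn}{9}\sum_{k\ge2}k(k^2-1)\,|u_k|^2 . \tag{6.2}
$$

It is diagonal and independent of the mass.

The spectral zeta function is

$$
Z(x)=\sum_{k\ge2}(k^3-k)^{-x}=\sum_{k\ge2}k^{-3x}\big[1-x\ln(1-k^{-2})\big]+O(x^2).
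$$

Using $\prod_{k\ge2}(1-k^{-2})=\frac12$, we find $Z(0)=-\frac32$ and $-Z'(0)=\frac32\ln2\pi-\ln2$. With $\mu=2\pi\ell|mn|/9$, the regularized determinant over the complex modes $u_k$ is

$$
\prod_{k\ge2}\mu\,k(k^2-1)=\frac12\Big(\frac{2\pi}{\mu}\Big)^{3/2}. \tag{6.3}
$$

This is only the Gaussian factor of the out-of-plane modes. A transition amplitude also requires a measure on the infinite-dimensional family of planar strings, which we do not construct.

### 6.2. Splitting of the daughters in effective string theory

Formula (3.4) also applies to the open string with free ends, $Y=A(\tau+\theta)+A(\tau-\theta)$ with $0\le\theta\le\pi$. Here the two twistors are equal. One period covers the $(\xi,\eta)$ torus once and advances the string by $2Q$. Extremizing over $Q$ gives the phase $M^2/\sigma+2\kappa I$.

At first order in $\kappa$, the energy shift at fixed actions is minus the average of the perturbing Lagrangian on the unperturbed orbit [5]. With $\alpha'=1/2\pi\sigma$, every four-dimensional open string whose twistor curve is a Jordan curve, traversed once, therefore has

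$$
\alpha'M^2=N-\pi\kappa\,(1+2\mathcal G)+O(\kappa^2). \tag{6.4}
$$

Here $N$ is the classical level. We omit the state-independent Casimir term and the endpoint operators of [5, 8]. The Polchinski–Strominger value of the coefficient is $\kappa=(26-D)/24\pi$.

To expand about the rotating rod, take $A'\propto(1,\mathbf n)$ in the rest frame, with $|\mathbf n|=1$. Write $n^3=u$ and $n^1+in^2=\sum_{k\ne0}c_ke^{ik\xi}$. The Noether charge is $J=N\sum_k|c_k|^2/k$, and $\sum_k|c_k|^2=1-\langle u^2\rangle$.

For purely out-of-plane excitations, $c_k=O(u^2)$ when $k\ne1$. To quadratic order,

$$
N-J=2J\sum_{k\ge2}|u_k|^2 .
$$

The mode $u_k$ has frequency $k$, so its action $N_k$ satisfies $kN_k=2J|u_k|^2$. To first order, $u$ is also the normal displacement of the twistor curve, up to a sign. Substituting into (6.1) and (6.4), we find the shift relative to the planar states of the same level:

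$$
\boxed{\,\Delta(\alpha'M^2)=-\frac{26-D}{36\,J}\sum_{k\ge2}k^2(k^2-1)\,N_k .} \tag{6.5}
$$

This holds at first order in $\kappa$ and quadratic order in the amplitudes. It extends to every $D\ge4$ by $O(D-3)$ symmetry, with $N_k$ summed over the out-of-plane directions.

The case $k=2$ can be checked against [5]. For an open string rotating in two planes, Eq. (19) of that paper gives the anomaly contribution

$$
\frac{26-D}{24}\left(-4+\frac{3J_1+4J_2}{\sqrt{J_1(J_1+8J_2)}}\right)=-\frac{26-D}{24}-\frac{26-D}{3}\,\frac{J_2}{J_1}+\dots
$$

This is reproduced by (6.4) and (6.5) with $N_2=J_2$.

For a folded closed string with the same excitation in both chiralities, the calculation is the same with twice the anomaly coefficient per unit level. At $\kappa=1/12\pi$ it gives

$$
\Delta\Big(\frac{M^2}{4\pi\sigma}\Big)=-\frac1{9J}\sum_{k\ge2}k^2(k^2-1)\,N_k ,
$$

where $N_k$ counts both chiralities.

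## 7. Summary and Discussion

We have replaced the extremization over one elliptic parameter by a variational problem over arbitrary analytic twistor data with at least one simple curve. The first variation (4.1) forces the two twistor curves to coincide, and the Grunsky formula (3.4) forces their common curve to be a circle. The stationary strings are the planar ones for every nonzero anomaly coefficient.

The resulting spectrum is labelled by two winding numbers. It contains the two trajectories of [3], with corrected intercepts, and infinitely many others. In effective string theory, the same formula extends the evaluation of the anomaly from rigid rotators to non-rigid folded and open strings, and determines the splitting (6.5) for every mode.

Three limitations remain. The classification does not cover strings for which both twistor curves intersect themselves. The levels (5.1) are exact stationary values under the quantization rule of [3], which omits zero-point energies and Maslov phases; they do not establish a mass gap in Yang–Mills theory. Finally, the glueball residues remain undetermined until the measure on the planar family is specified.

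## Appendix A. Independence of the finite part from the cutoff

Near a fold, use $y=s-t$ and a coordinate $x$ along the fold. By (3.1), the integrand of $I$ has the form $F(y,x)\,dy\,dx/y^2$ with $F$ smooth.

Consider the cutoff $\Omega e^{g}>\epsilon$, where $g$ is any smooth function on the torus. Since $\Omega e^g$ is $|y|$ times a smooth positive function, the cutoff removes an interval $y_-<y<y_+$ with

$$
y_\pm=\pm c_1(x)\,\epsilon+c_2(x)\,\epsilon^2+O(\epsilon^3),\qquad c_1>0 .
$$

Up to terms that vanish with $\epsilon$, the cutoff-dependent part of the $y$ integral is

$$
F(0,x)\Big(\frac1{y_+}-\frac1{y_-}\Big)+\partial_yF(0,x)\ln\Big|\frac{y_-}{y_+}\Big|=\frac{2F(0,x)}{c_1\epsilon}+O(\epsilon).
$$

No finite term depends on $g$. In particular, the finite part is invariant under chiral reparametrizations, and it can be computed with the cutoff used in Section 3.1.

## Appendix B. Quadratic expansion of the anomaly

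Let $z(s)$ be a regular, positively oriented parametrization of a smooth Jordan curve. The direction of the chord, $\arg(z(s)-z(t))$ modulo $\pi$, is smooth on the torus. Up to a constant, it equals $\frac12(s+t)+\chi$, where

$$
\chi(s,t)=\operatorname{Im}\ln\frac{z(s)-z(t)}{e^{is}-e^{it}}
$$

is periodic. The integral of $\partial_s\arg\,\partial_t\arg$ over the torus is independent of the parametrization, and equals $\pi^2+\oint\!\oint\partial_s\chi\,\partial_t\chi$.

In the conformal parametrization, $\chi=\operatorname{Im}L$. For a smooth curve $L$ is smooth on the closed bidisk, by the Kellogg–Warschawski theorem, so both this calculation and (3.4) remain valid. Parseval's identity then gives, in any parametrization,

$$
2\pi^2\mathcal G=\oint\!\!\oint\partial_s\chi\,\partial_t\chi\;ds\,dt . \tag{B.1}
$$

Now take $z=e^{is}(1+\varepsilon v(s))$ with $v=\sum_kv_ke^{iks}$. Then

$$
\chi=\varepsilon\operatorname{Im}\sum_kv_k\,\frac{e^{i(k+1)s}-e^{i(k+1)t}}{e^{is}-e^{it}}+O(\varepsilon^2),
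$$

with the error estimate valid for all derivatives. Terms that depend on only one variable do not contribute to (B.1). Expanding the quotient and combining $k$ with $-k$, we find that the other terms are

$$
\varepsilon\operatorname{Im}\sum_{k\ge2}(v_k+\bar v_{-k})\sum_{j=1}^{k-1}e^{i(js+(k-j)t)} .
$$

The normal displacement is $u=\varepsilon\operatorname{Re}v$, so $\varepsilon(v_k+\bar v_{-k})=2u_k$. Therefore

$$
\mathcal G=4\sum_{k\ge2}|u_k|^2\sum_{j=1}^{k-1}j(k-j)+O(\varepsilon^3)=\frac23\sum_{k\ge2}k(k^2-1)|u_k|^2+O(\varepsilon^3).
$$

This proves (6.1). It also shows that the first variation of $\mathcal G$ vanishes at a circle.
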